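\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Squares and cubes of integral quaternions]{Sums of squares and cubes of integral quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For natural numbers $a$ and $b$, consider the quaternions with integer coefficients for which $\ii^2=-a$ and $\jj^2=-b$. We solve Waring's problem for squares in every one of these rings, and we prove that the best bound for cubes which holds for all $a$ and $b$ is five.
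\end{abstract}
\maketitle

\section{Introduction}

For natural numbers $a$ and $b$, let $\OO=\OO_{a,b}$ be the ring $\Z+\Z\ii+\Z\jj+\Z\kk$ with $\ii^2=-a$, $\jj^2=-b$, and $\ii\jj=-\jj\ii=\kk$. The ring $\OO_{1,1}$ consists of the Lipschitz quaternions. In 1946, Niven \cite{Niven} showed that a sum of squares of Lipschitz quaternions is always a sum of three squares, and Pollack \cite{Pollack} later proved an analogue of the Hilbert--Waring theorem for this ring. Cooke, Hamblen, and Whitfield \cite{CHW} posed Waring's problem for general $a$ and $b$. That is, they asked for the value of
\[
g_{a,b}(k):=\min\{m: \text{every sum of $k$-th powers in $\OO$ is a sum of $m$ of them}\}.
\]
They proved that $3\leq g_{a,b}(2)\leq 5$ and found the exact value for certain infinite families of rings. Our first result answers the question for squares completely.

\begin{theorem}\label{thm:squares}
Order $a$ and $b$ so that $\ord_2(a)\leq \ord_2(b)$. Then
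\[
g_{a,b}(2)=\begin{cases}
5&\text{if $4\mid a$, or if $a\equiv 7\pmod 8$ and $16\mid b$,}\\
4&\text{in all other cases with $a\equiv 3\pmod 4$ and $4\mid b$,}\\
3&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The answer depends only on $a$ and $b$ modulo $16$. In particular, common odd prime factors of $a$ and $b$ have no effect. The modulus cannot be lowered, since $g_{7,8}(2)=4$ and $g_{7,16}(2)=5$.
\item Banks, Hamblen, Sherwin, and Wright \cite{BHSW} proved that $g_{a,b}(2)=3$ for a large family of pairs by applying a representation theorem of Watson. We share with them the idea of reducing to a single quadratic equation. To reach every pair $(a,b)$, we let this equation depend on a prescribed collection of $p$-adic solutions.
\end{enumerate}
\end{remarks}

The case of cubes was taken up by Gamble, Hamblen, Schildhauer, and Truong \cite{GHST}. They obtained $3\leq g_{a,b}(3)\leq 6$ in general, and $4\leq g_{a,b}(3)\leq 5$ when $3$ divides both $a$ and $b$. Their upper bounds come from the classical identities
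\begin{equation}\label{eqn:classical}
\begin{split}
6x&=(x+1)^3+(x-1)^3+(-x)^3+(-x)^3,\\
6x+3&=x^3+(4-x)^3+(2x-5)^3+(4-2x)^3.
\end{split}
\end{equation}
If an element is not a cube modulo $3$, then at least two more cubes must be spent before these identities apply. We show that six cubes are nevertheless never required, and that five sometimes are.

\begin{theorem}\label{thm:five}
For all $a$ and $b$, we have $g_{a,b}(3)\leq 5$. Equality holds if $9\mid b$ and either $a\equiv 2\pmod 3$ or $a\equiv 3\pmod 9$.
\end{theorem}

To describe what replaces \eqref{eqn:classical}, write $N(v):=-v^2$ for a pure quaternion $v$. If $u$ and $u'$ are pure with $N(u)=N(u')$ and $t$ is a scalar, then
\begin{equation}\label{eqn:balanced}
(t+u)^3+(-t+u')^3=\left(3t^2-N(u)\right)(u+u').
\end{equation}
Prescribing both factors on the right-hand side amounts to representing a number by a coset of a ternary lattice. This lattice is indefinite, even though $N$ is positive-definite. Such a coset can fail to represent a number which it represents locally, but only if that number lies in one of the spinor exceptional square classes studied by Kneser \cite{Kneser} and Schulze-Pillot \cite{SP}. We therefore give the remaining cubes two tasks. They must match the real part of the given quaternion, and they must move its pure part away from the exceptional classes. Two cubes can do both unless there is a congruence obstruction at $3$ or $7$, and this leads to a better bound for many rings.

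\begin{theorem}\label{thm:four}
If $3\nmid ab$ and $7\nmid \gcd(a,b)$, then every element of $\OO_{a,b}$ is a sum of four cubes. In particular, every Lipschitz quaternion is a sum of four cubes.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The corresponding statement for $\Z$ is the four cubes conjecture, which remains open for integers congruent to $\pm 4$ modulo $9$. Our argument depends on the noncommutative directions in $\OO$ and does not apply to $\Z$.
\item Apart from the cases of equality in Theorem \ref{thm:five}, we do not determine the individual numbers $g_{a,b}(3)$. For instance, we leave open whether $g_{1,1}(3)$ is $3$ or $4$.
\end{enumerate}
\end{remarks}

We proceed in the following order. Section \ref{sec:prelim} fixes notation and records the form of strong approximation that we need. Section \ref{sec:local} contains the congruence obstructions and the $p$-adic constructions. We prove Theorem \ref{thm:squares} in Section \ref{sec:global}, and Theorems \ref{thm:five} and \ref{thm:four} in Section \ref{sec:cubes}.

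\section{Preliminaries}\label{sec:prelim}

\subsection{Setup for the local approach: Quaternion arithmetic}

Put $L:=\Z\ii+\Z\jj+\Z\kk$, so that $\OO=\Z\oplus L$. With the quadratic form $N$, we have $L\cong\langle a,b,ab\rangle$. We denote by $B$ the symmetric bilinear form with $B(v,v)=N(v)$. A subscript $p$ on a lattice or a space denotes completion at the prime $p$. If $p$ is odd, then a unimodular $\Z_p$-lattice represents every unit when its rank is at least $2$, and every element of $\Z_p$ when its rank is at least $3$ (see \cite[92:1b]{OM}).

Whenever we write $x=t+v$, it is understood that $t=\re(x)$ is a scalar and $v$ is pure. We set
\[
\nr(x):=t^2+N(v),\qquad Q(x):=3t^2-N(v).
\]
Then
\begin{equation}\label{eqn:powers}
x^2=t^2-N(v)+2tv,\qquad x^3=t^3-3tN(v)+Q(x)v.
\end{equation}
In particular, every sum of squares lies in $\Z+2L$.

\begin{lemma}\label{lem:open}
Let $x=t+v\in\OO_p$ with $\nr(x)\neq 0$. If $t\neq 0$, then squaring is a local homeomorphism at $x$. If $Q(x)\neq 0$, then so is cubing. If $Q(x)=0$, then $x^3=(-2t)^3$ and cubing is a local homeomorphism at $-2t$.
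\end{lemma}

\begin{proof}
Suppose first that $N(v)\neq 0$. The quaternion algebra is then the direct sum of $\Q_p[v]$ and the plane of elements which anticommute with $v$. On these two summands, the derivative of squaring is multiplication by $2x$ and by $2t$, and the derivative of cubing is multiplication by $3x^2$ and by $Q(x)$. The Jacobian determinants are thus $16t^2\nr(x)$ and $9\nr(x)^2Q(x)^2$. Being polynomial identities, these formulas hold for all $x$, and the inverse function theorem gives the first two claims. If $Q(x)=0$, then $x^3=-8t^3$ by \eqref{eqn:powers}, and $t\neq 0$ because $\nr(x)=4t^2$.
\end{proof}

We call a pair $(x,y)$ \emph{balanced} if $\re(x+y)=0$ and $Q(x)=Q(y)$. For such a pair, \eqref{eqn:powers} gives
\[
x^3+y^3=Q(x)(x+y),
\]
which is \eqref{eqn:balanced}. For $s\in\{2,3\}$, we say that $\gamma\in\OO_p$ is \emph{$s$-admissible at $p$} if
\begin{equation}\label{eqn:admissible}
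\gamma=z_1^3+\dots+z_s^3+x^3+y^3
\end{equation}
for elements of $\OO_p$ such that $\nr(z_1)\neq 0$ and $(x,y)$ is balanced. The pair $(0,0)$ is allowed. Note that $2$-admissible elements are $3$-admissible, and that both properties are preserved by $\gamma\mapsto-\gamma$.

\subsection{Setup for the global approach: Affine quadrics}

The next lemma is a form of a known result which goes back to Kneser \cite{Kneser}; see also \cite{CTX,SP}. We include the proof because we need arbitrary congruence conditions. As in \cite{OM}, we write $\theta$ for the spinor norm and $O'(V)$ for its kernel on $SO(V)$.

\begin{lemma}\label{lem:approx}
Let $(V,\Phi)$ be a nondegenerate indefinite quadratic space over $\Q$, let $\Lambda$ be a lattice on $V$, and let $X$ be the quadric $\Phi=c$, where $c\in\Q^\times$. For each prime $p$, let $U_p\subseteq X(\Q_p)$ be nonempty and open, with $U_p=X(\Q_p)\cap\Lambda_p$ for almost all $p$. Assume one of the following.
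\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\dim V\geq 4$.
\item We have $\dim V=3$, and there is an odd prime $\ell$ such that $\Lambda_\ell$ is unimodular, $U_\ell=X(\Q_\ell)\cap\Lambda_\ell$, and $\ord_\ell(c)=1$.
\end{enumerate}
Then some point of $X(\Q)$ lies in every $U_p$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, there is a point $u_0\in X(\Q)$. Let $W$ be its orthogonal complement. By Witt's theorem, there are $\sigma_p\in SO(V_p)$ with $\sigma_pu_0\in U_p$, and we may take $\sigma_p=1$ for almost all $p$. We are free to multiply $\sigma_p$ on the right by an element of $SO(W_p)$.

We claim that the $\sigma_p$ can be chosen to preserve $\Lambda_p$ for almost all $p$ and to satisfy $\theta(\sigma_p)=d$ for all $p$, with a single $d\in\Q^\times$. In case (1), $\theta$ is surjective on $SO(W_p)$ by \cite[91:6]{OM}, so we may take $d=1$.

In case (2), the determinant of $W$ has odd order at $\ell$, so $E:=\Q(\sqrt{-\det W})$ is a quadratic field ramified at $\ell$. The spinor norms of $SO(W_p)$ are the norms from $E\otimes\Q_p$. Let $H$ be the product of $\Q^\times$ and the group of norms of ideles of $E$. Then $H$ has index $2$ in the ideles of $\Q$, and it does not contain an idele which is a nonsquare unit at $\ell$ and $1$ elsewhere. Now $SO(\Lambda_\ell)$ preserves $U_\ell$, and its spinor norms include all units by \cite[92:5]{OM}. After multiplying $\sigma_\ell$ on the left by an element of this group, we may therefore assume that the idele $(\theta(\sigma_p))_p$, with component $1$ at infinity, lies in $H$. We then remove the norm factor by right multiplication with elements of the groups $SO(W_p)$. Almost all of these can be taken to preserve $\Lambda_p$, again by \cite[92:5]{OM}. This proves the claim.

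Since $V$ is indefinite, $d=\theta(\rho)$ for some $\rho\in SO(V)$ by \cite[101:8]{OM}. Strong approximation \cite[104:4]{OM} provides $\varphi\in O'(V)$ which is as close as we wish to $\rho^{-1}\sigma_p$ for $p$ in a given finite set and preserves $\Lambda_p$ at all other primes. If the finite set is large enough, then $\rho\varphi u_0$ lies in every $U_p$.
\end{proof}

\section{Local approach}\label{sec:local}

We begin with the obstructions that account for the values $4$ and $5$ in Theorem \ref{thm:squares}.

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $a\equiv 3\pmod 4$ and $4\mid b$, then $1+2\ii$ is not a sum of three squares.
\item If $4\mid a$ and $4\mid b$, then $-a+2\ii$ is not a sum of four squares.
\item If $a\equiv 7\pmod 8$ and $16\mid b$, then $2\jj+2\kk$ is not a sum of four squares.
\end{enumerate}
\end{lemma}

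\begin{proof}
In each case, suppose that the element equals $\sum_n x_n^2$ with the stated number of terms, where $x_n=t_n+v_n$ and $v_n=\alpha_n\ii+\beta_n\jj+\delta_n\kk$.

(1) We have $\sum t_n\alpha_n=1$ and $\sum(t_n^2+\alpha_n^2)\equiv 1\pmod 4$. Hence $\sum(t_n+\alpha_n)^2\equiv 3\pmod 4$, so all three numbers $t_n+\alpha_n$ are odd. But then every $t_n\alpha_n$ is even, a contradiction.

(2) Some $t_n$ is odd because $\sum t_n\alpha_n=1$. Since $\sum t_n^2\equiv 0\pmod 4$, all four are odd. It follows that $\sum\alpha_n$ is odd and $\sum\beta_n$ is even, so $\sum N(v_n)\equiv a\pmod 8$. The real part is thus congruent to $4-a$ modulo $8$, and it cannot equal $-a$.

(3) Choose $\sigma\in\Z_2$ with $\sigma^2=-a$, and put $h:=\sum(\beta_n^2+a\delta_n^2)$. The real part and the coefficient of $\ii$ both vanish, so
\[
\sum_n(t_n\pm\sigma\alpha_n)^2=bh.
\]
If a sum of four squares in $\Z_2$ is divisible by $8$, then every term is even. Hence the numbers $A_n^\pm:=(t_n\pm\sigma\alpha_n)/2$ lie in $\Z_2$, and $\sum(A_n^\pm)^2=bh/4\equiv 0\pmod 4$. For each sign, the four $A_n^\pm$ therefore have the same parity, and so do the four $t_n=A_n^++A_n^-$. Since $\sum t_n\beta_n=\sum t_n\delta_n=1$, all $t_n$ are odd and $h$ is even. Now $bh/4$ is divisible by $8$, so all $A_n^\pm$ are even. This contradicts the oddness of $t_n$.
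\end{proof}

We next show that there are no further $2$-adic obstructions.

\begin{lemma}\label{lem:2adic}
Let $m$ be the value claimed for $g_{a,b}(2)$ in Theorem \ref{thm:squares}. Every $\gamma\in\Z+2L$ can be written as $x_1^2+\dots+x_m^2$ with $x_n\in\OO_2$ and $\re(x_1)\nr(x_1)\neq 0$.
\end{lemma}

\begin{proof}
Write $\gamma=r+2w$, let $w_1$ be the coefficient of $\ii$ in $w$, and put $\rho:=r-1+N(w)$. Given $x_2=t_2+v_2\in\OO$, set $x_1:=1+w-t_2v_2$. Then $\re(x_1)=1$, $\nr(x_1)>0$, and
\begin{equation}\label{eqn:Delta}
\gamma-x_1^2-x_2^2=\rho-\Delta(x_2),
\end{equation}
where $\Delta(x_2):=t_2^2-(1+t_2^2)N(v_2)+2t_2B(w,v_2)$. We will use the values $\Delta(t)=t^2$ for $t\in\Z$ and
\[
\Delta(\ii)=-a,\qquad \Delta(1+\ii)=1-2a+2aw_1,\qquad \Delta(2+\ii)=4-5a+4aw_1.
\]
Taking $x_2=0$ gives $\gamma=(1+w)^2+\rho$, so it is sufficient, though not necessary, to write $\rho$ as a sum of $m-1$ squares in $\OO_2$. This settles the cases with $m=5$, because every element of $\Z_2$ is a sum of four squares. For the other cases, recall that the set of sums of two squares in $\Z_2$ is
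\[
\Sigma=\{0\}\cup\{2^nu: n\geq 0,\ u\in 1+4\Z_2\}.
\]

If $a\equiv 1\pmod 4$, then $\Z_2=\Sigma\cup(-a)\Sigma$. Thus $\rho$ is a sum of two squares of elements of $\Z_2$ or of $\Z_2\ii$.

Suppose that $a$ is odd and $4\nmid b$. Then $a\Sigma$ contains $a+4\Z_2$, and $b\Sigma$ contains an element congruent to $2$ modulo $4$. Hence $a\Sigma+b\Sigma$ contains every unit. It is closed under multiplication by $2$, so it equals $\Z_2$. Therefore $\rho=-N(u)-N(u')=u^2+u'^2$ for some $u,u'\in\Z_2\ii+\Z_2\jj$.

Suppose that $a\equiv 2\pmod 4$, so that $b$ is even. The values of $\Delta$ at $0$, $2$, $\ii$, and $2+\ii$ cover all even classes modulo $8$. By \eqref{eqn:Delta}, we can choose $x_2$ and $x_3\in\{0,1\}$ so that $c:=\gamma-x_1^2-x_2^2-x_3^2$ lies in $8\Z$. Write $x_1=1+v$, and note that $N(v)$ is even. By Hensel's lemma, the polynomial
\[
T^2-(1-N(v)+c)T-N(v)
\]
has a root $T\equiv 1\pmod 8$, and we may write $T=t^2$. Then $(t+v/t)^2=x_1^2+c$, so we replace $x_1$ with $t+v/t$. Its real part and its reduced norm are both units.

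The cases with $m=4$ remain. Suppose first that $a\equiv 3\pmod 8$. The number $\rho$ is a sum of three squares in $\Z_2$ unless $\rho=-t^2$ for some $t\in\Z_2$. In that event $\rho=(a-1)t^2+(t\ii)^2$, and $a-1\in\Sigma$.

Finally, suppose that $a\equiv 7\pmod 8$ and $\ord_2(b)\in\{2,3\}$. With $\sigma^2=-a$, we have
\[
\left(\alpha\sigma^{-1}\ii+\beta\jj+\delta\sigma^{-1}\kk\right)^2=\alpha^2-b\left(\beta^2-\delta^2\right).
\]
Since $\beta^2-\delta^2$ takes the value $0$ and every odd value, sums of two such squares cover $\Sigma+b\Z_2$. This set contains the classes $0,1,2,4,5$ modulo $8$, so we only need $\rho-\Delta(x_2)$ to lie in one of them. If $\rho\not\equiv 7\pmod 8$, then $x_2=0$ or $x_2=1$ works. If $\rho\equiv 7\pmod 8$ and $w_1$ is even, we use $\Delta(1+\ii)\equiv 3\pmod 4$. If $\rho\equiv 7\pmod 8$ and $w_1$ is odd, we use $\Delta(2+\ii)\equiv 5\pmod 8$.
\end{proof}

At most primes, both squares and cubes can be handled inside a commutative subring.

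\begin{lemma}\label{lem:commutative}
Let $\gamma\in\OO_p$.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $p$ is odd, then $\gamma=x_1^2+x_2^2+x_3^2$ in $\OO_p$ with $\re(x_1)\nr(x_1)\neq 0$.
\item If $p\notin\{3,7\}$, then $\gamma=z_1^3+z_2^3$ in $\OO_p$ with $z_1$ a unit. The same holds for $p=7$ if $\nr(\gamma-3)\nr(\gamma+3)$ is a unit.
\item If $p=7$, then $\gamma=z_1^3+z_2^3+z_3^3$ in $\OO_7$ with $z_1$ a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R:=\Z_p[\gamma]$ is a product of at most two complete local rings, each with residue field $\F_p$ or $\F_{p^2}$. Only $\F_2$ occurs for $p=2$, because $\gamma^2$ is congruent to a scalar modulo $2$. By Hensel's lemma, if $p\nmid k$, then an element of $R$ which is a nonzero $k$-th power in each residue field is the $k$-th power of a unit.

(1) Every element of a finite field is a sum of two squares. We may thus choose $x_2,x_3\in R$ so that $\gamma-x_2^2-x_3^2$ is $1$ in each residue field. It has a square root $x_1$ with the same property, and then $\re(x_1)\equiv\nr(x_1)\equiv 1\pmod p$.

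(2) If $q\notin\{4,7\}$, then every $c\in\F_q$ is a sum of two cubes, the first of which is nonzero. This is clear if $c=0$ or $q\not\equiv 1\pmod 3$. Otherwise $q\geq 13$, and the curve $X^3+Y^3=cZ^3$ has at least $q+1-2\sqrt q>3$ points, so one of them has $Z\neq 0$. In $\F_7$ the same statement holds for $c\neq\pm 3$. The hypothesis for $p=7$ ensures that $\gamma$ does not reduce to $\pm 3$ in any residue field.

(3) Every element of $\F_7$ is a sum of three cubes, the first of which is nonzero, and we conclude in the same way.
\end{proof}

At $7$ and $3$, we also make use of the balanced pair in \eqref{eqn:admissible}.

\begin{lemma}\label{lem:7adic}
If $7\nmid\gcd(a,b)$, then every $\gamma\in\OO_7$ is $2$-admissible at $7$.
\end{lemma}

\begin{proof}
Choose $e\in\{\ii,\jj\}$ with $7\nmid N(e)$. For the balanced pairs $(0,0)$ and $\pm(t+e,-t+e)$, the sum of cubes is $ce$ with $c=0$ or $c=\pm2(3t^2-N(e))$. The set of residues of these $c$ modulo $7$ is symmetric, contains $0$, and has at least four elements. Its size is odd, so it has at least five. On the other hand, $\nr(\gamma-ce-3)\nr(\gamma-ce+3)$ is a quartic polynomial in $c$ whose leading coefficient is a unit. Hence Lemma \ref{lem:commutative} (2) applies to $\gamma-ce$ for one of these $c$.
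\end{proof}

\begin{lemma}\label{lem:3adic}
Let $\gamma=r+w\in\OO_3$.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $3\nmid ab$, then $\gamma$ is $2$-admissible at $3$.
\item If $3\nmid a$, $3\mid b$, and $3\mid N(w)$, then $\gamma$ is $3$-admissible at $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Z_3$, and in $\Z_3[e]$ when $e^2=-1$, a unit which is a cube modulo $9$ is a cube. In the latter ring, the elements
\begin{equation}\label{eqn:cubesmod9}
0,\qquad \pm1,\qquad \pm e,\qquad \pm2\pm2e
\end{equation}
are cubes modulo $9$, since $(2+2e)^3\equiv 2-2e\pmod 9$.

(1) The lattice $L_3$ is unimodular with square determinant, so it has an orthonormal basis. Let $e$ be a basis vector, chosen so that $B(w,e)$ is a unit if $w\notin 3L_3$. Modulo $9$, every real part occurs among
\[
e+\epsilon,\qquad (\pm2+2e)+\epsilon,\qquad 2(\pm2+2e)\qquad(\epsilon\in\{0,\pm1\}).
\]
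Each of these is a sum of two elements of \eqref{eqn:cubesmod9}, the first being a unit. Hence $r+ce=z_1^3+z_2^3$ for some $c\in\{1,2,4\}$, with $z_1$ a unit. By conjugation, $r-ce$ has such a representation too. Our choice of $e$ ensures that $N(w')$ is a unit for one of the two vectors $w'=w\mp ce$.

It remains to obtain $w'$ from a balanced pair. The two numbers $-N(w')-1/(2\lambda)$ with $\lambda=\pm1$ differ by $1$, so we can choose $\lambda$ to make this number a unit. The orthogonal complement of $w'$ in $L_3$ is unimodular of rank $2$, so it contains a vector $u$ with $N(u)=-N(w')-1/(2\lambda)$. The pair $(\lambda w'+u,\lambda w'-u)$ is balanced, and the sum of its cubes is $-2\lambda(N(w')+N(u))w'=w'$.

(2) Put $R:=\Z_3[\ii]$ and write $\gamma=\gamma_0+w'$ with $\gamma_0\in R$ and $w'\in\Z_3\jj+\Z_3\kk$. The hypotheses give $\gamma_0\equiv r\pmod{3R}$ and $3\mid N(w')$. By Hensel's lemma, there is a $\lambda\in\Z_3$ with $-2\lambda(a+\lambda^2N(w'))=1$. The sum of the cubes of the balanced pair $(\lambda w'+\ii,\lambda w'-\ii)$ is then $w'$. We are therefore done whenever $\gamma_0$ is a sum of three cubes in $R$, the first of which is a unit.

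If $a\equiv 1\pmod 3$, then $R=\Z_3[e]$ with $e^2=-1$. Up to conjugation, $\gamma_0$ is congruent to $r$ or $r+3e$ modulo $9$. The classes $r$ are covered by sums of $0$ and $\pm1$, together with $(\pm2+2e)+(\pm2-2e)$. The classes $r+3e$ are covered by
\[
e+e+e,\qquad e+(\pm2+2e)+\epsilon,\qquad 2(\pm2+2e)-e.
\]
This proves the claim in this case.

If $a\equiv 2\pmod 3$, then we identify $R$ with $\Z_3\times\Z_3$. When $3\mid r$, both components of $\gamma_0$ are $0$ or $\pm3$ modulo $9$, and three cubes suffice as required. Otherwise we may replace $\gamma$ with $-\gamma$ and assume that $r\equiv 1\pmod 3$. We now use $z_3$, rather than the balanced pair, to produce $w'$.

Let $\varepsilon:=(1,-1)$, which is pure with $N(\varepsilon)=-1$. Let $\alpha$ be either $(1,0)$ or $(0,-1)$, so that $\alpha=t+\varepsilon/2$ with $t=\pm1/2$. Choose $\lambda\in\Z_3$ with $(1-\lambda^2N(w'))\lambda=1$, and put $\nu:=\lambda^2N(w')\in3\Z_3$ and $z_3:=\alpha+\lambda w'$. By \eqref{eqn:powers},
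\[
z_3^3=\alpha-\nu(3t+\varepsilon/2)+w'.
\]
Thus $\gamma-z_3^3$ lies in $R$ and is congruent to $(h_1,h_2)-\alpha$ modulo $9$, where $h_1,h_2\in\{1,4,-2\}$ do not depend on the choice of $\alpha$.

Put $I:=\{0,\pm1,\pm2\}$. For $\xi_1,\xi_2\in\{0,\pm1\}$, the elements $(\xi_1,\xi_2)$ and $(-\xi_2,-\xi_1)$ form a balanced pair. The sum of their cubes is $(c,-c)$, and every $c\in I$ occurs. The following choices place $(h_1,h_2)-\alpha-(c,-c)$ in $I\times I$ modulo $9$:
\[
\begin{array}{c|c|c}
(h_1,h_2)&\alpha&c\\ \hline
(1,1),\ (1,-2)&(1,0)&0\\
(1,4),\ (-2,1),\ (-2,4)&(1,0)&-2\\
(4,1),\ (4,-2)&(1,0)&1\\
(-2,-2)&(0,-1)&0\\
(4,4)&(0,-1)&2
\end{array}
\]
Every element of $R$ in one of these classes is $z_1^3+z_2^3$ with $z_1$ a unit, and the proof is complete.
\end{proof}

\section{Global approach}\label{sec:global}

In this section, we pass from $2$-adic sums of squares to integral ones. The idea is to fix all but four of the coordinates in such a way that the remaining equation is an indefinite quadric.

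\begin{proposition}\label{prop:squares}
Let $m\geq 3$ and $\gamma\in\Z+2L$. If $\gamma=x_1^2+\dots+x_m^2$ in $\OO_2$ with $\re(x_1)\nr(x_1)\neq0$, then $\gamma$ is a sum of $m$ squares in $\OO$.
\end{proposition}

\begin{proof}
Let $S$ be the set of primes dividing $2ab$. By Lemma \ref{lem:commutative} (1), we have a representation as in the hypothesis over $\OO_p$ for each $p\in S$. By Lemma \ref{lem:open}, any small change in $x_2,\dots,x_m$ can be compensated by a small change in $x_1$. The Chinese remainder theorem thus lets us assume that $x_4,\dots,x_m$ are elements of $\OO$, the same for all $p\in S$. After subtracting their squares from $\gamma$, we may assume that $m=3$.

Write $\gamma=r+2w$ and $x_n=t_n+v_n$. We need to solve
\begin{equation}\label{eqn:system}
t_1v_1+t_2v_2+t_3v_3=w,\qquad \sum_{n=1}^3\left(t_n^2-N(v_n)\right)=r.
\end{equation}
We may assume that $y:=t_2v_1-t_1v_2$ is nonzero in each of our local solutions. Indeed, if $y=0$, then $x_2=(t_2/t_1)x_1$ commutes with $\gamma-x_3^2$. This is a nontrivial algebraic condition on $(x_2,x_3)$, which a small perturbation destroys.

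Use the first equation of \eqref{eqn:system} to eliminate $v_1$. The derivative of the second equation with respect to $v_2$ is then $2t_1^{-1}B(y,\cdot)\neq0$. By the implicit function theorem, \eqref{eqn:system} stays soluble over $\Z_p$ for every $p\in S$ when $(t_1,t_2,v_3)$ is fixed at any value sufficiently close to the local ones. We first choose such a $v_3\in L$ which is not divisible by any prime outside $S$. We then choose such integers $t_1$ and $t_2$ with no common prime factor outside $S$ and with $T:=t_1^2+t_2^2$ large.

Put $A:=T-N(v_3)$. Since
\[
T\left(N(v_1)+N(v_2)\right)=N(t_1v_1+t_2v_2)+N(y),
\]
the solutions of \eqref{eqn:system} in the remaining variables correspond bijectively to the points $(t_3,y)$ of the quadric
\begin{equation}\label{eqn:quaternary}
A\left(t_3+\frac{B(w,v_3)}{A}\right)^2-N(y)=T(r-A)+N(w)+\frac{B(w,v_3)^2}{A}.
\end{equation}
For large $T$, the form on the left has signature $(1,3)$ and the right-hand side is nonzero. Let $U_p$ be the set of $\Q_p$-points for which $t_3\in\Z_p$ and $v_1,v_2\in L_p$. For $p\nmid AT$, this just means that the four variables of the form in \eqref{eqn:quaternary} are integral. By Lemma \ref{lem:approx} (1), it suffices to show that every $U_p$ is nonempty. For $p\in S$, this holds by construction.

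Let $p\notin S$. Choose $c_1,c_2\in\Z_p$ with $c_1t_1+c_2t_2=1$, and choose $t_3\in\{0,1\}$ so that $w':=w-t_3v_3\notin pL_p$. For any $u\in L_p$, the vectors $v_1=c_1w'+t_2u$ and $v_2=c_2w'-t_1u$ satisfy the first equation of \eqref{eqn:system}. With $d:=c_1t_2-c_2t_1$, we have
\[
N(v_1)+N(v_2)=\left(c_1^2+c_2^2\right)N(w')+2dB(w',u)+TN(u).
\]
If $p\nmid T$, then this takes every value in $\Z_p$, as one sees by completing the square, because $L_p$ is unimodular of rank $3$. If $p\mid T$, then $d^2=T(c_1^2+c_2^2)-1$ is a unit. The expression is then a nonconstant linear function of $u$ modulo $p$, and it takes every value by Hensel's lemma. In both cases the second equation of \eqref{eqn:system} can be satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
By Lemma \ref{lem:2adic} and Proposition \ref{prop:squares}, every element of $\Z+2L$ is a sum of the stated number of squares. Lemma \ref{lem:lower} shows that this number cannot be lowered when it is $4$ or $5$.

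The inequality $g_{a,b}(2)\geq3$ is known from \cite{CHW}, and we give a short proof. Suppose that $r+2\ii=x_1^2+x_2^2$ with $r\geq0$, and use the coordinates from the proof of Lemma \ref{lem:lower}. Since $t_1\alpha_1+t_2\alpha_2=1$, the integers $t_1$ and $t_2$ are coprime. Hence $(\beta_1,\beta_2)$ and $(\delta_1,\delta_2)$ are integer multiples of $(t_2,-t_1)$. If either were nonzero, the real part would be negative. Thus $r=t_1^2+t_2^2-a(\alpha_1^2+\alpha_2^2)$. The parities allowed by $t_1\alpha_1+t_2\alpha_2=1$ force $r$ to be congruent to $1-a$, $1-2a$, or $2-a$ modulo $4$. Some $r\geq0$ lies in none of these classes.
\end{proof}

\section{Avoiding spinor exceptions and rings which require five cubes}\label{sec:cubes}

For cubes, we apply Lemma \ref{lem:approx} twice. A quadric in six variables accounts for the real part. We impose congruence conditions on its solution to guarantee that the ternary quadric which accounts for the pure part satisfies hypothesis (2) of that lemma.

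\begin{proposition}\label{prop:cubes}
Let $s\in\{2,3\}$. If $\gamma\in\OO$ is $s$-admissible at $3$ and at $7$, then $\gamma$ is a sum of $s+2$ cubes in $\OO$.
\end{proposition}

\begin{proof}
We divide the argument into three steps.

\smallskip
\noindent\emph{Step 1: Local solutions with a common value of $Q(x)$.}
Let $S_0$ be the set of primes dividing $42ab$. By the hypothesis and Lemma \ref{lem:commutative} (2), we have a representation \eqref{eqn:admissible} at each $p\in S_0$. By Lemma \ref{lem:open}, we may always assume that cubing is a local homeomorphism at $z_1$. Any small change in the other summands can then be absorbed by $z_1$.

The balanced pairs $(t+u,-t+u')$ are the points of the irreducible quadric $N(u)=N(u')$. Its nonsingular points are $p$-adically dense in it, and a $p$-adic neighborhood of a nonsingular point is Zariski dense. After a small perturbation, we may hence assume that the balanced pair $(x_p,y_p)$ at $p$ is linearly independent and satisfies $Q(x_p)\neq0$. Choose a positive integer $q$ which is very close to $Q(x_p)$ for every $p\in S_0$. Multiplying $x_p$ and $y_p$ by a scalar close to $1$, we arrange that $Q(x_p)=q$.

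Now choose a prime $\ell\notin S_0$ with $\ell\nmid q$, and let $S$ consist of $S_0$, the prime divisors of $q$, and $\ell$. We construct linearly independent balanced pairs with $Q(x_p)=q$ at the new primes as well. If $p\mid q$ and $p\notin S_0$, we take $(1+u,-1+u)$, where $u\in L_p$ has $N(u)=3-q$. At $\ell$, we choose $\mu_\ell\in L_\ell$ with $N(\mu_\ell)=\ell-4q$. The orthogonal complement of $\mu_\ell$ in $(\OO_\ell,Q)$ is unimodular of rank $3$, so it contains an $\eta$ with $Q(\eta)=\ell/4$. We take the pair $(\mu_\ell/2+\eta,\mu_\ell/2-\eta)$. In both cases, Lemma \ref{lem:commutative} (2), applied to $\gamma-x_p^3-y_p^3$, completes the pair to a representation \eqref{eqn:admissible}. We again arrange that cubing is a local homeomorphism at $z_1$.

For $p\in S$, put $\mu_p:=x_p+y_p\in L_p$. The form $Q$ is nondegenerate and $x_p$ and $y_p$ are independent, so the map $x\mapsto(Q(x),Q(\mu_p-x))$ is a submersion at $x_p$. Hence $\mu_p$ has an open neighborhood $M_p\subseteq L_p$ such that
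\begin{equation}\label{eqn:Mp}
Q(x)=Q(\mu-x)=q
\end{equation}
has a solution $x\in\OO_p$ for every $\mu\in M_p$. We shrink $M_\ell$ so that
\begin{equation}\label{eqn:ell}
\ord_\ell\left(N(\mu)+4q\right)=1\qquad\text{for all }\mu\in M_\ell.
\end{equation}

\smallskip
\noindent\emph{Step 2: The real part.}
We claim that there are $z_1,\dots,z_s\in\OO$ and $\mu\in L$ with
\begin{equation}\label{eqn:step2}
\gamma=z_1^3+\dots+z_s^3+q\mu\qquad\text{and}\qquad\mu\in M_p\quad\text{for all }p\in S.
\end{equation}
Step 1 provides such a representation over $\OO_p$ for each $p\in S$. If $s=3$, we perturb these so that $z_3$ is one fixed element of $\OO$, and we subtract $z_3^3$ from $\gamma$. We may thus assume that $s=2$. Write $\gamma=r+w$ and $z_n=t_n+v_n$. After one more perturbation, $t_2\neq0$ and $v_2\neq0$ in every local solution.

The real part of \eqref{eqn:step2} reads
\begin{equation}\label{eqn:senary}
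3t_1N(v_1)+3t_2N(v_2)=t_1^3+t_2^3-r.
\end{equation}
Its pure part gives the open conditions
\begin{equation}\label{eqn:opencondition}
w-Q(z_1)v_1-Q(z_2)v_2\in qM_p\qquad(p\in S).
\end{equation}
At each local solution, the derivative of \eqref{eqn:senary} with respect to $v_2$ is nonzero. Hence \eqref{eqn:senary} and \eqref{eqn:opencondition} stay soluble with $v_1,v_2\in L_p$ when $(t_1,t_2)$ is fixed at any sufficiently close value. Choose integers $t_1>0>t_2$ which are close enough at every $p\in S$, have no common prime factor outside $S$, and satisfy $t_1^3+t_2^3\neq r$.

For $p\notin S$, one of $3t_1$ and $3t_2$ is a unit and $L_p$ is unimodular, so \eqref{eqn:senary} has a solution with $v_1,v_2\in L_p$. The form on its left-hand side is indefinite. Lemma \ref{lem:approx} (1) thus gives a solution $v_1,v_2\in L$ which satisfies \eqref{eqn:opencondition}. Since $S$ contains all prime divisors of $q$, the vector $\mu:=(\gamma-z_1^3-z_2^3)/q$ lies in $L$. This proves \eqref{eqn:step2}.

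\smallskip
\noindent\emph{Step 3: The pure part.}
By \eqref{eqn:ell}, $N(\mu)$ is a unit at $\ell$, and in particular $\mu\neq0$. Let $V$ be the orthogonal complement of $\mu$ in $(\Q\OO,Q)$, and put $\Lambda:=V\cap\OO$. The space $V$ contains $1$ and has signature $(1,2)$. If we write $x=\mu/2+\eta$, then \eqref{eqn:Mp} is equivalent to
\[
\eta\in V,\qquad Q(\eta)=c:=q+N(\mu)/4.
\]
Let $U_p$ be the set of $\eta\in V_p$ with $Q(\eta)=c$ and $\mu/2+\eta\in\OO_p$. For odd $p$, the last condition just says that $\eta\in\Lambda_p$.

For $p\in S$, the set $U_p$ is nonempty because $\mu\in M_p$. Let $p\notin S$, so that $(\OO_p,Q)$ is unimodular. If $p\nmid N(\mu)$, then $\Lambda_p$ is unimodular of rank $3$ and represents $c$. If $p\mid N(\mu)$, then $c$ is a unit. The reduction of $\Lambda_p$ modulo $p$ is a hyperplane in a nondegenerate space of dimension $4$, so its radical has dimension at most $1$. Thus $\Lambda_p$ contains a unimodular sublattice of rank $2$, which represents $c$.

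Finally, $\Lambda_\ell$ is unimodular and $\ord_\ell(c)=1$ by \eqref{eqn:ell}. Lemma \ref{lem:approx} (2) now yields an $x\in\OO$ satisfying \eqref{eqn:Mp}. The pair $(x,\mu-x)$ is balanced, so $x^3+(\mu-x)^3=q\mu$. Together with \eqref{eqn:step2}, this writes $\gamma$ as a sum of $s+2$ cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Lemmas \ref{lem:3adic} (1) and \ref{lem:7adic}, every element of $\OO$ is $2$-admissible at $3$ and at $7$. Proposition \ref{prop:cubes} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $\gamma=r+w\in\OO$. Suppose first that $w\in3L$ or $3\nmid N(w)$. Here the method of \cite{GHST} already gives five cubes. By \eqref{eqn:powers}, we have $(r-N(w)w)^3\equiv\gamma\pmod{3\OO}$. Moreover, one of $\gamma$ and $\gamma+1$ has square $1$ modulo $2\OO$, and hence is its own cube modulo $2\OO$. There is therefore a $z\in\OO$ for which $\gamma-z^3$ lies in $6\OO$ or $3+6\OO$, and \eqref{eqn:classical} applies.

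If $3\mid a$ and $3\mid b$, then $3\mid Q(x)$ for all $x\in\OO$. Every sum of cubes then has $w\in3L$, and we are done. By symmetry, it remains to treat the case where $3\nmid a$ and $3\mid N(w)$. Here $\gamma$ is $3$-admissible at $3$ by Lemma \ref{lem:3adic} and at $7$ by Lemma \ref{lem:commutative} (3). It is thus a sum of five cubes by Proposition \ref{prop:cubes}. This proves the upper bound.

For the lower bound, assume that $9\mid b$. We use the fact that if a sum of four integer cubes is congruent to $4$ modulo $9$, then each of the four integers is congruent to $1$ modulo $3$.

Let $a\equiv2\pmod3$. The argument above shows that $4+\jj$ is a sum of five cubes. Suppose that it is a sum of four cubes $(t_n+v_n)^3$, and let $\alpha_n$ be the coefficient of $\ii$ in $v_n$. Choose $\sigma\in\Z$ with $\sigma^2\equiv-a\pmod9$. There are two ring homomorphisms $\OO\to\Z/9\Z$ with $\ii\mapsto\pm\sigma$ and $\jj\mapsto0$, and both send $4+\jj$ to $4$. Hence $t_n\pm\sigma\alpha_n\equiv1\pmod3$ for both signs, so $3\mid\alpha_n$ and $3\mid N(v_n)$. By \eqref{eqn:powers}, the pure part of each cube lies in $3L$, which is a contradiction.

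Now let $a\equiv3\pmod9$. The element $4+3\ii$ is a sum of five cubes by the first paragraph. Suppose that it is a sum of four, and keep the same notation. The real part of $(t_n+v_n)^3$ is congruent to $t_n^3$ modulo $9$, so every $t_n\equiv1\pmod3$. The coefficient of $\ii$ in each cube is then
\[
\left(3t_n^2-N(v_n)\right)\alpha_n\equiv3\left(1-\alpha_n^2\right)\alpha_n\equiv0\pmod9.
\]
These coefficients cannot add up to $3$. Therefore $g_{a,b}(3)=5$ in both cases.
\end{proof}

\end{document}
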